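\documentclass[reqno, oneside]{amsart}

\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{ntn}[thm]{Notation}

\DeclareFontFamily{U}{rcjhbltx}{}
\DeclareFontShape{U}{rcjhbltx}{m}{n}{<->rcjhbltx}{}
\DeclareSymbolFont{hebrewletters}{U}{rcjhbltx}{m}{n}
\DeclareMathSymbol{\tsadi}{\mathord}{hebrewletters}{118}

\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\one}{\mathds{1}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cB}{\mathcal{B}}
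\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
We give a short proof of Yuan's theorem that the $p$-complete sphere lifts to a commutative algebra in $\tsadi_1$, the universal stable $\infty$-category of semiadditive height $1$. The original proof uses Carlsson's solution of the Segal conjecture and a model of $\tsadi_1$ by higher commutative monoids. Ours uses neither: it relies on the Tate diagonal theorem for the group of order $p$ and on the universal property of $\tsadi_1$. The Segal conjecture for all finite $p$-groups comes out as a corollary of the argument.
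\end{abstract}

\title{The height 1 sphere via the Tate diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A finite set $S$ on which the cyclic group $C_p$ of prime order acts breaks up into free orbits and fixed points. As a result, the norm map on the free abelian group $\Z[S]$ sits in an exact sequence
\[
\Z[S]_{C_p} \xrightarrow{\ \Nm\ } \Z[S]^{C_p} \longrightarrow \Fp[S^{C_p}] \longrightarrow 0,
\]
so the fixed points measure how far the norm is from being invertible. This note is based on a formula of the same kind, with a groupoid in place of $S$ and the sphere spectrum in place of $\Z$.

We apply that formula to the study of $\infty$-categories in which norms \emph{are} invertible. Kuhn \cite{Kuhn} proved that the norm of any finite group is an equivalence in the $\infty$-category $\Sp_{T(n)}$ of $T(n)$-local spectra. Hopkins and Lurie \cite{HL} named this property $1$-semiadditivity, and they called its extension to all $\pi$-finite spaces $\infty$-semiadditivity. Carmeli, Schlank and Yanovski showed that $\Sp_{T(n)}$ has the stronger property \cite{CSYTele}. They then defined a height for such $\infty$-categories and found a universal example of each height.

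\begin{thm}[{\cite[Theorem F]{CSYHeight}}]\label{thm:mode}
Fix a prime $p$ and $n\geq 0$. There is an idempotent algebra $\tsadi_n\in\CAlg(\PrL)$ whose modules are exactly the presentable, stable, $p$-local, $\infty$-semiadditive $\infty$-categories of height $n$.
\end{thm}

Write $U_{\tsadi_n}:\tsadi_n\to\Sp$ for the right adjoint of the unit functor $\Sp\to\tsadi_n$. If the canonical functor $\tsadi_n\to\Sp_{T(n)}$ were an equivalence, as was first conjectured, then $U_{\tsadi_n}$ would take only $T(n)$-local values. Yuan disproved this with the following theorem, which we reprove here for every prime $p$.

\begin{thm}[Yuan \cite{Yuan}]\label{thm:main}
There is an $R\in\CAlg(\tsadi_1)$ such that $U_{\tsadi_1}(R)$ is equivalent, as a commutative algebra in spectra, to the $p$-complete sphere $\bS_p$.
\end{thm}

Yuan's proof has two large inputs. One is the Segal conjecture for all finite $p$-groups, which rests on Carlsson's induction \cite{Carlsson} and on the calculation of Adams--Gunawardena--Miller for elementary abelian groups \cite{AGM}. The other is a description of $\tsadi_1$ and its tensor product by functors on spans of groupoids, drawn from \cite{Harpaz, CSYHeight, BMS}. The recent lifts of other spectra by Subramanian \cite{Sub} are built from Yuan's lift.

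In place of the first input we use a statement about $C_p$ alone. Write $\bS[Y]=\Sigma^\infty_+Y$, and write $(-)^{tC_p}$ for the cofiber of the norm.

\begin{thm}[{\cite[Theorem 5.13]{LNR}, \cite[Theorem III.1.7]{NS}}]\label{thm:diag}
Let $Y$ be a space, and let $C_p$ permute the factors of $Y^p$. The composite
\[
\bS[Y]\longrightarrow \bS[Y^p]^{hC_p}\longrightarrow \bS[Y^p]^{tC_p}
\]
induced by the diagonal of $Y$ is a $p$-completion.\footnote{The cited theorems concern the Tate diagonal of a bounded below spectrum. On $\bS[Y]$ this is the displayed composite: a natural transformation out of the colimit preserving functor $\bS[-]$ is determined by its value on a point, and there the two agree by \cite[Definition III.1.4]{NS}.}
\end{thm}

Nikolaus \cite{Nik} has given a proof of Theorem \ref{thm:diag} in a few pages, starting from the calculation of $\mathrm{THH}(\Fp)$ and its Tate construction. Our main observation is that a finite $p$-groupoid $X$ with any $C_p$-action has a cosimplicial resolution by groupoids of the form $Y^p$, and that the Eilenberg--Moore theorem makes this resolution converge. This gives $\bS[X]^{tC_p}\simeq\bS[X^{hC_p}]$ after $p$-completion (Proposition \ref{prop:fixed}).

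In place of the second input we use Theorem \ref{thm:mode} directly. It is enough to find one symmetric monoidal $\infty$-category of height $1$ whose unit has endomorphism ring $\bS_p$. We build one in \S\ref{sec:cnstr}, where the height is read off from four identities between functors of sets.

\subsection{Applications}

The proof of Theorem \ref{thm:main} involves no induction over groups. Adding one, which takes a few lines (\S\ref{sub:segal}), recovers the theorem that was the input to Yuan's proof.

\begin{cor}[Carlsson \cite{Carlsson}]\label{cor:segal}
For a finite $p$-group $P$, the canonical map
\[
\bigl((\Fin^{BP})^{\simeq}\bigr)^{\gp}\longrightarrow \bS^{BP}
\]
from the group completion of the groupoid of finite $P$-sets is an equivalence after $p$-completion.
\end{cor}

Also, Schlank's deduction from Theorem \ref{thm:main} of Lee's theorem on the stable cohomotopy of Eilenberg--MacLane spaces \cite[\S 1.1]{Yuan} no longer depends on \cite{Carlsson}.

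\subsection{Acknowledgment of earlier work}

The idea of integrating over $BC_p$ by taking the orbits of a finite set, so that $BC_p$ has cardinality $1$, is Yuan's. We package it in a spectral version of biset functors \cite{Bouc, Barwick}. Testing Tate vanishing on the unit object, as in Proposition \ref{prop:criterion}, is a familiar method \cite{Kuhn, HL, CM, CSYTele}. Lemma \ref{lem:tot} is a convergence result of the kind proved by Bousfield \cite{Bousfield} and Shipley \cite{Shipley}, and its proof uses cochain algebras as in $p$-profinite homotopy theory \cite{DAG}.

For trivial actions, Proposition \ref{prop:fixed} is a known consequence of Carlsson's theorem \cite{LMM}. What appears to be new is its deduction from Theorem \ref{thm:diag}. Earlier deductions from the $C_p$ case include the Segal conjecture for cyclic $p$-groups \cite{BBLR} and the nilpotent case of the Sullivan conjecture \cite{BS}.

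\section{Norms, height, and fixed points}\label{sec:prelim}

From now on $G=C_p$. After recalling the norm (\S\ref{sub:norm}), we give a criterion for height $1$ (\S\ref{sub:height}). The fixed point formula is proved in \S\ref{sub:tot} and \S\ref{sub:fixed}. A map of spectra is a \emph{mod $p$ equivalence} if it becomes an equivalence after tensoring with $\bS/p$, or equivalently after $p$-completion.

\subsection{Norm maps}\label{sub:norm}

Let $X$ be a $BG$-indexed diagram in a presentable semiadditive $\infty$-category. A map $X_{hG}\to X^{hG}$ is the same as a family of maps $X_a\to X_b$ indexed by $(a,b)\in BG\times BG$. The \emph{norm} $\Nm_X$ is given by the family
\begin{equation}\label{eq:norm}
(a,b)\longmapsto \sum_{\gamma:a\to b}X(\gamma).
\end{equation}
It is natural in $X$, and it is an equivalence on induced objects $\bigoplus_G Z$; see \cite[\S 4]{HL} and \cite[\S 6.1.6]{HA}. By \eqref{eq:norm}, if $\Phi$ is a colimit preserving functor between such $\infty$-categories, then $\Nm_{\Phi X}$ is the composite
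\begin{equation}\label{eq:compat}
(\Phi X)_{hG}\simeq\Phi(X_{hG})\xrightarrow{\Phi(\Nm_X)}\Phi(X^{hG})\longrightarrow(\Phi X)^{hG}.
\end{equation}
For an object $Y$ with trivial action, we write $\Delta:Y\to Y^{hG}$ for the diagonal and $\nabla:Y_{hG}\to Y$ for the fold map.

\subsection{Recognizing height 1}\label{sub:height}

Let $\cC$ be presentable, stable and $p$-local, and suppose that $\Nm_X$ is an equivalence for all $X\in\cC^{BG}$. Then $\cC$ is $1$-semiadditive (\cite[\S 4.4]{HL}, \cite[\S 3.2]{CSYHeight}), and each of its objects has the endomorphism
\[
|BG|=\nabla\circ\Nm^{-1}\circ\Delta .
\]
If $|BG|$ is invertible on every object, then $\cC$ is $\infty$-semiadditive \cite[Theorem A]{CSYHeight}. By definition, $\cC$ then has \emph{height $1$} if in addition every object $X$ is $p$-complete, meaning that $\Map(Z,X)\simeq *$ whenever $p$ is invertible on $Z$.

\begin{prop}\label{prop:criterion}
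Let $\cC\in\CAlg(\PrL)$ be stable, with $p$-complete mapping spectra. Suppose there is a map $u:\one\to\one_{hG}$ with $\Nm\circ u\simeq\Delta$ and $\nabla\circ u\simeq\id$. Then $\cC$ is a module over $\tsadi_1$.
\end{prop}

\begin{proof}
The condition on mapping spectra implies that $\cC$ is $p$-local and that its objects are $p$-complete. For $Y$ with trivial action, put $u_Y=u\otimes Y:Y\to Y_{hG}$. Then $\nabla\circ u_Y\simeq\id$, and \eqref{eq:compat} for $\Phi=(-)\otimes Y$ gives $\Nm_Y\circ u_Y\simeq\Delta$.

Given $X\in\cC^{BG}$, take $Y=X^{hG}$ and let $\epsilon:Y\to X$ be the equivariant counit. The map $s_X=\epsilon_{hG}\circ u_Y:X^{hG}\to X_{hG}$ is natural in $X$, and
\[
\Nm_X\circ s_X\simeq\epsilon^{hG}\circ\Nm_Y\circ u_Y\simeq\epsilon^{hG}\circ\Delta\simeq\id .
\]
So $(-)^{hG}$ is a retract of $(-)_{hG}$, and therefore preserves colimits. Induced objects generate $\cC^{BG}$ under colimits, so $\Nm_X$ is an equivalence for all $X$. Finally, $|BG|_Y\simeq\nabla\circ u_Y\simeq\id$ for every $Y$. Thus $\cC$ is $\infty$-semiadditive of height $1$, and Theorem \ref{thm:mode} applies.
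\end{proof}

\subsection{Totalizations of $p$-groupoids}\label{sub:tot}

\begin{ntn}
Let $\cG$ be the $\infty$-category of \emph{finite $p$-groupoids}, that is, of finite disjoint unions of classifying spaces of finite $p$-groups. Inside spaces, $\cG$ is closed under finite limits, and under $(-)^{hG}$ and $(-)_{hG}$. Indeed, the resulting groupoids are finite, and subgroups and extensions of finite $p$-groups are finite $p$-groups.
\end{ntn}

Write $C^*$ for $\Fp$-valued cochains. The Eilenberg--Moore theorem (\cite{Dwyer}, \cite[\S 1.1]{DAG}) says that for maps $X\to Z\leftarrow Y$ in $\cG$, the natural map
\[
C^*(X)\otimes_{C^*(Z)}C^*(Y)\longrightarrow C^*(X\times_ZY)
\]
is an equivalence.\footnote{The proof in this case is short. We may take $Z=BP$. If $V$ and $W$ are the cochains on the two fibers, the map is $V^{hP}\otimes_{\Fp^{hP}}W^{hP}\to(V\otimes_{\Fp}W)^{hP}$. It is an equivalence when $V$ is replaced by $\Fp$. Since $P$ is a $p$-group, each $\tau_{\geq-n}V$ is a finite extension of shifts of $\Fp$, so it is an equivalence for these too. Both sides preserve the colimit $V=\colim_n\tau_{\geq -n}V$, because $(-)^{hP}$ preserves filtered colimits of coconnective objects.}
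As $C^*(*)=\Fp$, it follows that $C^*$ takes finite limits in $\cG$ to colimits in the $\infty$-category $\CAlg_{\Fp}$ of $\mathbb{E}_\infty$-algebras over $\Fp$.

\begin{lem}\label{lem:tot}
Let $X^\bullet$ be a cosimplicial object of $\cG$, with totalization $X$. Then $\bS[X]\to\Tot\bS[X^\bullet]$ is a mod $p$ equivalence.
\end{lem}

\begin{proof}
The partial totalization $\Tot_n=\lim_{\Delta_{\leq n}}$ is a finite limit \cite[Lemma 1.2.4.17]{HA}. Since the terms of $X^\bullet$ are $1$-truncated, $X\simeq\Tot_nX^\bullet$ for $n\geq2$. Hence $X\in\cG$, and in $\CAlg_{\Fp}$ we have
\[
C^*(X)\simeq\colim_nC^*(\Tot_nX^\bullet)\simeq\colim_n\colim_{\Delta_{\leq n}^{\mathrm{op}}}C^*(X^\bullet)\simeq\colim_{\Delta^{\mathrm{op}}}C^*(X^\bullet).
\]
The last colimit is sifted, so it is also the colimit of the underlying $\Fp$-modules \cite[Corollary 3.2.3.2]{HA}. All the spaces here have finite type. Dualizing, we find that
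\[
E\otimes\bS[X]\longrightarrow\Tot\bigl(E\otimes\bS[X^\bullet]\bigr)
\]
is an equivalence for $E=\Fp$. Both sides are exact in $E$, so the same holds for $E=\tau_{\leq k}(\bS/p)$, which is a finite extension of shifts of $\Fp$. For any space $Y$ we have $\bS/p\otimes\bS[Y]\simeq\lim_k\bigl(\tau_{\leq k}(\bS/p)\otimes\bS[Y]\bigr)$ by connectivity. Taking the limit over $k$, which commutes with $\Tot$, gives the case $E=\bS/p$.
\end{proof}

\subsection{Fixed points and group completion}\label{sub:fixed}

For a space $X$ with $G$-action, let $c:\bS[X^{hG}]\to\bS[X]^{hG}$ be the canonical map.

\begin{prop}\label{prop:fixed}
For every $X\in\cG$ with $G$-action, the map
\[
\theta_X=(\Nm,c):\ \bS[X_{hG}]\oplus\bS[X^{hG}]\longrightarrow\bS[X]^{hG}
\]
is a mod $p$ equivalence.
\end{prop}

\begin{proof}
Suppose first that $X=Y^p$ is coinduced. The diagonal identifies $Y$ with $X^{hG}$, and after passing to the cofiber of $\Nm$ the claim is Theorem \ref{thm:diag}.

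In general, let $G^{\bullet+1}$ be the usual simplicial model of $EG$, and put
\[
X^\bullet=\Map(G^{\bullet+1},X),
\]
with $G$ acting by conjugation. Each term lies in $\cG$, and is coinduced because $G^{n+1}$ is a free $G$-set. So $\theta_{X^\bullet}$ is a mod $p$ equivalence in each degree, and hence so is $\Tot\theta_{X^\bullet}$.

Since $EG$ is contractible, $X\to\Tot X^\bullet$ is an equivalence of spaces with $G$-action. It follows that
\[
X_{hG}\simeq\Tot\bigl((X^\bullet)_{hG}\bigr)\qquad\text{and}\qquad X^{hG}\simeq\Tot\bigl((X^\bullet)^{hG}\bigr).
\]
For the first equivalence, compare fibers over $BG$, which is the totalization of its own constant diagram. For the second, commute the limits. Lemma \ref{lem:tot}, applied to $(X^\bullet)_{hG}$, to $(X^\bullet)^{hG}$ and to $X^\bullet$, now gives mod $p$ equivalences
\[
\bS[X_{hG}]\to\Tot\bS[(X^\bullet)_{hG}],\qquad
\bS[X^{hG}]\to\Tot\bS[(X^\bullet)^{hG}],\qquad
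\bS[X]^{hG}\to\Tot\bigl(\bS[X^\bullet]^{hG}\bigr).
\]
In the third we also used that $(-)^{hG}$ is exact and commutes with $\Tot$. By naturality of $\theta$, these maps identify $\theta_X$ with $\Tot\theta_{X^\bullet}$ modulo $p$.
\end{proof}

Let $\CMon$ be the $\infty$-category of commutative monoids in spaces, and let $(-)^{\gp}:\CMon\to\Sp$ be the left adjoint of $\Omega^\infty$. The free commutative monoid $F(X)=\coprod_n(X^{\times n})_{h\Sigma_n}$ on a groupoid $X$ is the groupoid of finite sets with a map to $X$. Composing left adjoints gives $F(X)^{\gp}\simeq\bS[X]$.

\begin{cor}\label{cor:gp}
Let $X\in\cG$ have a $G$-action, and put $M=F(X)$. Then $M^{hG}\simeq F(X_{hG}\sqcup X^{hG})$, and the canonical map $(M^{hG})^{\gp}\to(M^{\gp})^{hG}$ is a mod $p$ equivalence.
\end{cor}

\begin{proof}
The groupoid $M^{hG}$ consists of finite $G$-sets $S$ with an equivariant map $S\to X$. Such an $S$ is uniquely the disjoint union of a free $G$-set and a trivial one. A free $G$-set over $X$ amounts to a finite set over $X_{hG}$, and a trivial one amounts to a finite set over $X^{hG}$. This gives an equivalence
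\[
F(X_{hG})\oplus F(X^{hG})\xrightarrow{\ \simeq\ }M^{hG}.
\]
Its second component is the canonical map. Its first component sends $x\in X_a$ to the fixed point whose value at $b\in BG$ is the finite family $(\gamma x)_{\gamma:a\to b}$ in $X_b$. By \eqref{eq:norm}, this is the norm $F(X_{hG})=M_{hG}\to M^{hG}$. So \eqref{eq:compat} for $\Phi=(-)^{\gp}$ identifies the map in the statement with $\theta_X$.
\end{proof}

\section{The height $1$ structure on $\bS_p$}\label{sec:cnstr}

The $\infty$-category to which we will apply Proposition \ref{prop:criterion} is a localization of the following one.

\begin{cnstr}\label{cnstr:biset}
Let $\cB$ be the $(2,1)$-category of \emph{bisets}. Its objects are the finite $p$-groupoids. A morphism from $A$ to $B$ is a colimit preserving functor $\Set^A\to\Set^B$ that carries $\Fin^A$ into $\Fin^B$. Such a functor is determined by its restriction to representables, so
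\[
\Map_{\cB}(A,B)\simeq(\Fin^{A^{\mathrm{op}}\times B})^{\simeq}\simeq(\Fin^{A\times B})^{\simeq}.
\]
The category $\cB$ is semiadditive: direct sums of objects and sums of morphisms are both disjoint unions. It inherits a symmetric monoidal structure from the tensor product of presentable ordinary categories, for which $\Set^A\otimes\Set^B\simeq\Set^{A\times B}$. The unit is the point, morphisms are tensored by taking products of bisets, and the tensor product distributes over direct sums.

Let
\[
\cP=\Fun^{\times}(\cB^{\mathrm{op}},\Sp)\simeq\cP_\Sigma(\cB)\otimes\Sp
\]
be the $\infty$-category of functors that preserve finite products. By \cite[Proposition 4.8.1.10]{HA}, it is presentably symmetric monoidal, and the stable Yoneda functor $j:\cB\to\cP$ is symmetric monoidal and preserves direct sums. The mapping spectrum $\hom(jA,E)$ is $E(A)$, so the objects $jA$ generate $\cP$ under colimits and shifts. Since $\cB$ is semiadditive, $\cP_\Sigma(\cB)\simeq\Fun^\times(\cB^{\mathrm{op}},\CMon)$ \cite[\S 2]{GGN}, and the left adjoint from here to $\cP$ is pointwise group completion. In particular, the unit $j(*)$ is
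\[
\one_{\cP}(A)\simeq\bigl((\Fin^A)^{\simeq}\bigr)^{\gp}.
\]
\end{cnstr}

The points $a,b:*\to BG$ and the projection $q:BG\to*$ give morphisms of $\cB$ by restriction and left Kan extension. Explicitly, $a_!$ forms the free $G$-set on a set, $b^*$ forgets the action, $q^*$ gives a set the trivial action, and $q_!$ takes the set of orbits. Functorially in $a,b\in BG$, we have isomorphisms
\begin{equation}\label{eq:four}
b^*a_!\cong\coprod_{\gamma:a\to b}\id,\qquad b^*q^*\cong\id,\qquad q_!a_!\cong\id,\qquad q_!q^*\cong\id
\end{equation}
of endofunctors of $\Set$.

\begin{prop}\label{prop:main}
There is a stable $\cC\in\CAlg(\PrL)$ with the following properties.
\begin{enumerate}
\item The mapping spectra of $\cC$ are $p$-complete.
\item The unit map $\bS\to\End(\one_{\cC})$ is a $p$-completion.
\item There is a map $u:\one_{\cC}\to(\one_{\cC})_{hG}$ with $\Nm\circ u\simeq\Delta$ and $\nabla\circ u\simeq\id$.
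\end{enumerate}
\end{prop}

\begin{proof}
The family of morphisms $j(a_!)$, for $a\in BG$, defines a map $\alpha:(\one_{\cP})_{hG}\to j(BG)$. Consider the objects $jA\otimes\mathrm{cofib}(\alpha)$ and $jA[1/p]$ for $A\in\cG$. The localizing subcategory that they generate is a tensor ideal, because the $jA$ generate $\cP$ and are closed under tensor products. Let $\cC\subset\cP$ be its right orthogonal. Then $\cC$ is stable and presentably symmetric monoidal, and the localization $L:\cP\to\cC$ is symmetric monoidal \cite[Proposition 2.2.1.9]{HA} and inverts $\alpha$. Unwinding the definition, $E$ lies in $\cC$ if and only if, for all $A\in\cG$,
\begin{equation}\label{eq:local}
E(A)\text{ is $p$-complete}\quad\text{and}\quad E(A\times BG)\to E(A)^{hG}\text{ is an equivalence.}
\end{equation}

(1) For $E\in\cC$ and any $Z\in\cP$, the spectrum $\hom(Z,E)$ is built from the $E(A)$ by limits and shifts. It is therefore $p$-complete.

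(2) For $A\in\cG$, put $M=(\Fin^A)^{\simeq}$. Decomposition into orbits shows that $M\simeq F(X)$, where $X$ is the groupoid of transitive $A$-sets. We have $X\in\cG$, since a finite $p$-group $P$ has finitely many orbits $P/H$ up to isomorphism, and their automorphism groups $N_P(H)/H$ are $p$-groups. Give $X$ the trivial $G$-action, so that $M^{hG}=(\Fin^{A\times BG})^{\simeq}$. The map $\one_{\cP}(A\times BG)\to\one_{\cP}(A)^{hG}$ is induced by the restrictions to $A\times\{a\}$ for $a\in BG$. It is thus the canonical map
\[
(M^{hG})^{\gp}\longrightarrow(M^{\gp})^{hG},
\]
which is a mod $p$ equivalence by Corollary \ref{cor:gp}. Hence the pointwise $p$-completion $(\one_{\cP})^\wedge_p$ satisfies \eqref{eq:local}.

Since $p$ is invertible on the fiber of $\one_{\cP}\to(\one_{\cP})^\wedge_p$, the proof of (1) shows that $L$ kills this fiber. So $\one_{\cC}=L\one_{\cP}\simeq(\one_{\cP})^\wedge_p$. Evaluating at the point identifies the ring map $\End(\one_{\cP})\to\End(\one_{\cC})$ with the $p$-completion map of $(\Fin^{\simeq})^{\gp}=F(*)^{\gp}\simeq\bS$.

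(3) Write $J=Lj:\cB\to\cC$. The family $J(a_!)$ defines the equivalence $L\alpha$, and the family $J(b^*)$ defines a map $\beta$:
\[
(\one_{\cC})_{hG}\xrightarrow[\simeq]{\ L\alpha\ }J(BG)\xrightarrow{\ \beta\ }(\one_{\cC})^{hG}.
\]
The functor $J$ preserves direct sums, and hence sums of morphisms. In view of \eqref{eq:norm}, the four isomorphisms \eqref{eq:four} therefore give, in order,
\[
\beta\circ L\alpha\simeq\Nm,\qquad \beta\circ J(q^*)\simeq\Delta,\qquad J(q_!)\circ L\alpha\simeq\nabla,\qquad J(q_!)\circ J(q^*)\simeq\id .
\]
So $u=(L\alpha)^{-1}\circ J(q^*)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:criterion}, the $\infty$-category $\cC$ of Proposition \ref{prop:main} is a module over $\tsadi_1$. Since $\tsadi_1$ is idempotent, we obtain a map $\tsadi_1\to\tsadi_1\otimes\cC\simeq\cC$ in $\CAlg(\PrL)$. Its right adjoint $V$ is lax symmetric monoidal, so $R=V(\one_{\cC})$ is a commutative algebra in $\tsadi_1$. The composite $U_{\tsadi_1}V$ is right adjoint to the unit functor $\Sp\to\cC$, and hence $U_{\tsadi_1}(R)\simeq\End(\one_{\cC})$ in $\CAlg(\Sp)$. The unit map of this algebra is a $p$-completion, so it extends to an equivalence of commutative algebras $\bS_p\simeq U_{\tsadi_1}(R)$.
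\end{proof}

\subsection{The Segal conjecture for $p$-groups}\label{sub:segal}

Corollary \ref{cor:gp} returns a monoid of the same kind as the one it starts with, so it can be iterated.

\begin{proof}[Proof of Corollary \ref{cor:segal}]
We show that for every $X\in\cG$ with $P$-action and $M=F(X)$, the map $(M^{hP})^{\gp}\to(M^{\gp})^{hP}$ is a mod $p$ equivalence. The corollary is the case $X=*$.

We argue by induction on $|P|$, the trivial group being clear. Choose a normal subgroup $G\subset P$ of order $p$. By Corollary \ref{cor:gp}, $M^{hG}\simeq F(X')$ for some $X'\in\cG$. The subspace $X'\subset M^{hG}$ is the union of the components that are indecomposable in the monoid $\pi_0M^{hG}$. So the residual action of $P/G$ preserves $X'$, and the equivalence $F(X')\to M^{hG}$ is equivariant. The map in question factors as
\[
\bigl((M^{hG})^{h(P/G)}\bigr)^{\gp}\longrightarrow\bigl((M^{hG})^{\gp}\bigr)^{h(P/G)}\longrightarrow\bigl((M^{\gp})^{hG}\bigr)^{h(P/G)}.
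\]
The first arrow is a mod $p$ equivalence by the inductive hypothesis for $X'$. The second is one by Corollary \ref{cor:gp}, because $(-)^{h(P/G)}$ is exact.
\end{proof}

\end{document}
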